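# The cost of local thermometry in networks of coupled bosonic modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the quantum Fisher information for temperature survives when a thermal network of harmonic oscillators is divided among $K$ parties who can only measure locally and communicate classically. The frequencies, hopping amplitudes and number of modes are arbitrary. We derive a Cramér–Rao bound for all such measurements, valid at every temperature and for any number of copies, which lies strictly below the global limit whenever the parties are coupled. We then show that heterodyne detection, one round of feed-forward and photon counting attain this bound up to a universal constant. This scheme always retains a fraction of at least $1/[4(3+\ln K)]$ of the quantum Fisher information, while in some networks no local measurement retains more than $4/(3+\ln K)$. Population measurements alone can instead lose a factor of order $\sqrt K\ln K$. Finally, we apply the bound to the estimation of a coupling constant and of the mutual coherence of thermal light.

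## 1. Introduction

The precision with which the temperature of an equilibrium system can be estimated is set by its heat capacity, and is reached by measuring its energy [1, 2]. For an interacting system, however, the energy is a joint property of all the constituents, whereas an experiment usually addresses them separately. It is therefore important to know how much precision this restriction costs, and which local measurement comes closest to the global limit.

Campbell, Mehboudi, De Chiara and Paternostro studied this question for two coupled bosonic modes [3]. For resonant harmonic oscillators they found that the sum of the two local populations is a nearly optimal thermometer in the regimes they examined. Other works have considered access to a single subsystem [4, 5], a greedy sequential protocol for finite-dimensional systems at high temperature [6, 7], and optimisation over Gaussian measurements [9, 10]. Local operations and classical communication (LOCC) are known to reach the global limit for pure states and for certain rank-two families [8], but Gibbs states have full rank. The closest limitation on *all* local measurements of bosonic thermal states that we know of is due to Tsang [11]. It concerns the mutual coherence of two modes, holds to leading order in the photon number, and leaves open local processing of several copies at once.

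Here we treat every number-conserving harmonic network, at every temperature and for every division of the modes among $K$ parties. We obtain three results:

- an upper bound on the Fisher information of all local measurements, Eq. (9), which for the model of Ref. [3] brackets the unavoidable loss in closed form, Eq. (13);
- an explicit scheme that is within a universal constant of this bound for every network and every parameter, Eq. (15);
- the worst-case efficiency of local thermometry, which equals $1/(3+\ln K)$ to within a factor of four, Eq. (18).

## 2. Preliminaries

### 2.1. Global and local estimation strategies

Let a state depend on a parameter $\mu$, and let a dot denote $\partial_\mu$. The Fisher information (FI) of a measurement can be written as

$$
F=\sup_O\left\{2\,\partial_\mu\langle O\rangle-\mathrm{Var}(O)\right\},\tag{1}
$$

where the statistic $O$ runs over real functions of the outcome with finite variance. Bounded statistics give the same supremum. Optimising $F$ over all measurements gives the quantum Fisher information (QFI) $\mathcal H$ [12]. As usual, these quantities refer to a working point, on which the measurement settings may depend.

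We call a measurement *local* if $K\ge2$ parties sharing a phase reference can perform it by LOCC, and we write $F_{\rm loc}$ for the supremum of $F$ over local measurements. The elements of a local positive operator-valued measure (POVM) are separable. Transposing the modes of any group of parties in the Fock basis therefore yields another POVM. Measurements with this property are called PPT, and our upper bound holds for all of them.

### 2.2. The model: Networks of coupled harmonic oscillators

We consider finitely many modes with Hamiltonian

$$
\hat H=\sum_{j,k}h_{jk}\,\hat a_j^\dagger\hat a_k\equiv\hat a^\dagger h\,\hat a ,\tag{2}
$$

where $h$ is any positive definite Hermitian matrix. Each party may hold any number of modes. The map $\mathcal P$ deletes the entries of a matrix that connect different parties, and a matrix $C$ is called block diagonal if $\mathcal PC=C$.

The Gibbs state is a Gaussian mixture of coherent states,

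$$
\rho=\mathbb E\,|\alpha\rangle\langle\alpha|,\qquad \mathbb E\,\alpha\alpha^\dagger=n=(e^{\beta h}-1)^{-1},\tag{3}
$$

where $\beta=1/k_BT$ and $\alpha$ is a centred circular complex Gaussian vector. The general bounds of Secs. 3 and 4 use only this form, so they hold for any smooth family of occupation matrices $n(\mu)>0$.

We reserve the indices $i,l$ for an eigenbasis of $n$ and set $L_{il}=n_in_l+(n_i+n_l)/2$. For Hermitian $Z$, Wick's theorem and the Gaussian QFI formula [13] give

$$
\mathrm{Var}(\hat a^\dagger Z\hat a)=\mathrm{Tr}[ZnZ(1+n)]=\sum_{i,l}L_{il}|Z_{il}|^2,\qquad \mathcal H=\sum_{i,l}\frac{|\dot n_{il}|^2}{L_{il}} .\tag{4}
$$

The optimal global observable is $\hat a^\dagger Z^\star\hat a$, with $Z^\star_{il}=\dot n_{il}/L_{il}$.

For thermometry we take $\mu=\ln T$, which multiplies every FI for $T$ by $T^2$ and leaves ratios unchanged. If $x_i$ are the eigenvalues of $\beta h$, then $\dot n_i=x_iL_{ii}$ and $Z^\star=\beta h$, and

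$$
\mathcal H=\sum_ic(x_i),\qquad c(x)=\frac{(x/2)^2}{\sinh^2(x/2)} .\tag{5}
$$

## 3. Ultimate bound on local estimation

### 3.1. Arbitrary networks

Fix a PPT measurement $\Pi$ and a bounded statistic $O$. Let $o(\alpha)$ and $v(\alpha)$ be the mean and variance of $O$ when the input is $|\alpha\rangle$, so that $\mathrm{Var}(O)=\mathrm{Var}(o)+\mathbb E\,v$. As the coherent-state expectation of a bounded operator, $o$ is smooth with bounded derivatives. With $\partial_j=\partial/\partial\alpha_j$ and $\bar\partial_k=\partial/\partial\bar\alpha_k$, define the Hermitian matrix

$$
Z_{kj}=\mathbb E\,\partial_j\bar\partial_ko .
$$

Gaussian integration by parts gives

$$
\partial_\mu\langle O\rangle=\mathrm{Tr}[Z\dot n],\qquad \mathrm{Cov}(o,\alpha^\dagger Z\alpha)=\mathrm{Tr}[ZnZn],\qquad \mathbb E\sum_k\overline{(Z\alpha)_k}\,\bar\partial_ko=\mathrm{Tr}[ZnZ].
$$

The last two traces are also equal to $\mathrm{Var}(\alpha^\dagger Z\alpha)$ and $\mathbb E|Z\alpha|^2$, respectively. The Cauchy–Schwarz inequality therefore yields

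$$
\mathrm{Var}(o)\ge\mathrm{Tr}[ZnZn],\qquad \mathbb E\sum_k|\bar\partial_ko|^2\ge\mathrm{Tr}[ZnZ].\tag{6}
$$

Locality enters through $v$. Tsang observed that partial transposition turns a one-photon coherence into a matrix element between the vacuum and a two-photon state [11]. We apply this observation around every coherent state.

Fix $\alpha$. The displacement $\hat D(\alpha)$ is a product of local unitaries, so $\Pi'=\hat D^\dagger(\alpha)\Pi\hat D(\alpha)$ is again PPT. Let $\hat X=\int[O-o(\alpha)]\,d\Pi'$. Then $\langle0|\hat X|0\rangle=0$, and expanding $o(\alpha+\delta)-o(\alpha)=\langle\delta|\hat X|\delta\rangle$ in $\delta$ gives

$$
\bar\partial_ko=\langle1_k|\hat X|0\rangle,\qquad\partial_j\bar\partial_ko=\langle1_k|\hat X|1_j\rangle .
$$

Let $S$ be the set of modes held by some group of parties, and let $\Gamma$ denote transposition of these modes. The square of the first moment of a POVM is bounded by its second moment. Applying this to the POVM $\Pi'^{\,\Gamma}$, whose vacuum statistics are those of $\Pi'$, we obtain $\|\hat X^\Gamma|0\rangle\|^2\le v(\alpha)$.

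Now $|\langle1_k|\hat X^\Gamma|0\rangle|=|\bar\partial_ko|$ for every $k$, while $\langle1_j1_k|\hat X^\Gamma|0\rangle=\langle1_k|\hat X|1_j\rangle$ for $j\in S$ and $k\notin S$. Bessel's inequality gives

$$
v(\alpha)\ge\sum_k|\bar\partial_ko|^2+\sum_{j\in S,\;k\notin S}|\partial_j\bar\partial_ko|^2 .\tag{7}
$$

We average Eq. (7) over all groups of $\lfloor K/2\rfloor$ parties. An ordered pair of modes held by different parties appears in the last sum with probability

$$
b_K=\frac{\lfloor K^2/4\rfloor}{K(K-1)}>\frac14 .
$$

Averaging also over $\alpha$, and using Eq. (6) and $\mathbb E|\partial_j\bar\partial_ko|^2\ge|Z_{kj}|^2$, we find

$$
\mathrm{Var}(O)\ge\mathrm{Tr}[ZnZ(1+n)]+b_K\|Z-\mathcal PZ\|^2,\tag{8}
$$

where the matrix norm is the Hilbert–Schmidt norm. Inserting this in Eq. (1) gives our first result,

$$
F_{\rm loc}\le\mathcal B\equiv\max_{Z=Z^\dagger}\left\{2\,\mathrm{Tr}[Z\dot n]-\mathrm{Tr}[ZnZ(1+n)]-b_K\|Z-\mathcal PZ\|^2\right\}.\tag{9}
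$$

Evaluating $\mathcal B$ only requires solving a linear system. Completing the square, we can also write

$$
\mathcal H-\mathcal B=\min_{Z=Z^\dagger}\Big\{\sum_{i,l}L_{il}|Z_{il}-Z^\star_{il}|^2+b_K\|Z-\mathcal PZ\|^2\Big\}.\tag{10}
$$

The parties must thus either depart from the optimal observable or accept extra vacuum noise on each of its non-local terms. The minimum vanishes only if $Z^\star$ is block diagonal. Since uncoupled parties can simply measure their own energies, *local thermometry attains the QFI if and only if no two parties are coupled*.

Storing many copies and processing them jointly at each party does not evade the bound. Indeed, $r$ copies form a network with occupation matrix $n\oplus\dots\oplus n$. Deleting the entries of $Z$ between different copies preserves the linear term of Eq. (9) and cannot increase either quadratic term. The bound for $r$ copies is therefore exactly $r\mathcal B$.

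### 3.2. Two coupled oscillators and fully connected networks

Let $K$ be even, give each party one mode, and take $h_{jj}=1$ and $h_{jk}=-J$ for $j\ne k$. The uniform mode, with projector $P$, has $x_-=\beta[1-(K-1)J]$. The other $K-1$ modes have $x_+=\beta(1+J)$. Any pair $0<x_-<x_+$ can be realised by choosing $\beta$ and $J$. We write $\Lambda_-=n_-(1+n_-)$ and $\Lambda_+=(K-1)n_+(1+n_+)$.

Suppose that $Z^\star=z_-^\star P+z_+^\star(1-P)$. For thermometry, $z^\star_\pm=x_\pm$. The function minimised in Eq. (10) is strictly convex and invariant under permutations of the modes, so its minimiser is of the form $z_-P+z_+(1-P)$. Since $b_K\|P-\mathcal PP\|^2=1/4$, we have to minimise

$$
\Lambda_-(z_--z_-^\star)^2+\Lambda_+(z_+-z_+^\star)^2+\tfrac14(z_+-z_-)^2 .
$$

The result is

$$
\mathcal H-\mathcal B=\frac{(z_+^\star-z_-^\star)^2}{\Lambda_-^{-1}+\Lambda_+^{-1}+4}.\tag{11}
$$

For comparison, the total population $\hat N$ is locally measurable. Its sensitivity $F_N=(\partial_\mu\langle\hat N\rangle)^2/\mathrm{Var}(\hat N)$ equals $(\Lambda_-z_-^\star+\Lambda_+z_+^\star)^2/(\Lambda_-+\Lambda_+)$, so that

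$$
\mathcal H-F_N=\frac{(z_+^\star-z_-^\star)^2}{\Lambda_-^{-1}+\Lambda_+^{-1}} .\tag{12}
$$

For $K=2$ this is the resonant model of Ref. [3], and $F_N/T^2$ is the quantity $F_{n_1+n_2}$ computed there. With $\chi=\cosh\beta\cosh\beta J$ we have $\Lambda_-^{-1}+\Lambda_+^{-1}=4(\chi-1)$. For thermometry it follows that

$$
\frac{\beta^2J^2}{\chi}\;\le\;\mathcal H-F_{\rm loc}\;\le\;\frac{\beta^2J^2}{\chi-1}.\tag{13}
$$

At low temperature the two sides agree up to an exponentially small relative error. In that regime the residual loss seen in Ref. [3] is essentially unavoidable. At high temperature, on the other hand, $F_N/\mathcal H\to1/(1+J^2)$ whereas $\mathcal B/\mathcal H\to1$, which leaves room for a better scheme.

We remark that the loss requires particle exchange with the bath. In a double well with exactly $N$ bosons the state is supported on the vectors $|k,N-k\rangle$. A Fourier-basis measurement on the first well then transfers the whole state to the second, up to known phases, as is familiar for maximally correlated states [14]. In that case $F_{\rm loc}=\mathcal H$ for any tunnelling and self-interaction.

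## 4. A local scheme with feed-forward

### 4.1. Implementation

Population measurements suffer when a highly occupied normal mode dominates the fluctuations at every site. We remove these fluctuations before counting. The ingredients are those of measurement-based feedback cooling [15] and of hybrid receivers for coherent-state discrimination [16].

Fix $0\le\eta\le1$ and set $\tau=1-\eta$. At the working point, define $R=(1+\tau n)^{-1}$ and $G=\sqrt{\eta\tau}\,nR$. The scheme has three steps.

1. Each mode passes through a beam splitter of transmissivity $\eta$. The reflected parts are heterodyned, and the vector of outcomes $y$ is broadcast.
2. Each transmitted mode $j$ is displaced by $-(Gy)_j$.
3. For a block-diagonal Hermitian matrix $C$, each party counts quanta in the eigenmodes of its own block. Together they obtain the value of $\hat a^\dagger C\hat a$.

Given $\alpha$, the heterodyne outcome is $y=\sqrt\tau\alpha+\zeta$, where $\zeta$ is an independent standard complex Gaussian vector. Thus $y$ has covariance $R^{-1}$. The displaced modes are in a coherent state of amplitude

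$$
\gamma=\sqrt\eta\,\alpha-Gy=\sqrt\eta\,R\alpha-G\zeta .
$$

At the working point $\mathbb E\,\gamma y^\dagger=0$ and $\mathbb E\,\gamma\gamma^\dagger=m\equiv\eta nR$. The counted modes are therefore independent of $y$, and their occupations are below $\eta/\tau$ however hot the network is. With $G$ held fixed, the derivative of their occupation matrix is $\eta R\dot nR$.

As our statistic we take $\hat a^\dagger C\hat a+y^\dagger Wy$. Its mean has derivative $\eta\,\mathrm{Tr}[CR\dot nR]+\tau\,\mathrm{Tr}[W\dot n]$, and its variance is $\mathrm{Tr}[CmC(1+m)]+\mathrm{Tr}[(WR^{-1})^2]$. We choose $W=\tau R\dot nR$ and optimise $C$. By Eq. (1), the FI of the scheme is at least

$$
F_\eta=\tau^2\,\mathrm{Tr}[(R\dot n)^2]+\max_{C=\mathcal PC}\left\{2\eta\,\mathrm{Tr}[CR\dot nR]-\mathrm{Tr}[CmC(1+m)]\right\}.\tag{14}
$$

The choice $\eta=1$ with $C$ proportional to the identity is the total population measurement of Ref. [3]. The choice $\eta=0$ is heterodyne detection, which reaches the QFI as $T\to\infty$.

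### 4.2. Comparison with the ultimate bound

We now show that the single choice $\eta=1/3$ satisfies

$$
F_{1/3}\le F_{\rm loc}\le\mathcal B\le27\,F_{1/3}\tag{15}
$$

for every family $n(\mu)$ and every partition. Only the last inequality remains to be proved.

In Eq. (9) we replace $b_K$ by $1/4$ and write $\|Z-\mathcal PZ\|^2$ as the minimum of $\|Z-C\|^2$ over block-diagonal $C$. For fixed $C$, the maximisation over $Z$ can be done entry by entry in the eigenbasis of $n$. This gives

$$
\mathcal B\le\max_{C=\mathcal PC}\sum_{i,l}\frac{4|\dot n_{il}|^2+2\,\mathrm{Re}(\dot n_{il}\bar C_{il})-L_{il}|C_{il}|^2}{E_{il}},\qquad E_{il}=1+4L_{il}.\tag{16}
$$

Next let $D_{il}=(1+\tau n_i)(1+\tau n_l)$, for which $m_im_l+(m_i+m_l)/2=\eta L_{il}/D_{il}$. We take the maximiser $C$ of Eq. (16) and insert $C/9$ in Eq. (14), obtaining

$$
27F_{1/3}\ge\sum_{i,l}\frac{12|\dot n_{il}|^2+2\,\mathrm{Re}(\dot n_{il}\bar C_{il})-L_{il}|C_{il}|^2/9}{D_{il}} .\tag{17}
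$$

Subtract a term of Eq. (16) from the corresponding term of Eq. (17) and multiply by $D_{il}E_{il}$. With indices omitted, the result is the quadratic form

$$
(12E-4D)|\dot n|^2+2(E-D)\,\mathrm{Re}(\dot n\bar C)+L(D-E/9)|C|^2 .
$$

For $\tau=2/3$ we have $1+4L/9\le D\le E$. Hence $12E-4D\ge32L$, $D-E/9\ge8/9$ and $0\le E-D\le4L$. The diagonal coefficients are positive, and their product is at least $256L^2/9>(E-D)^2$. The form is therefore non-negative, which proves Eq. (15).

Consequently, further rounds of communication, other non-Gaussian operations and local quantum memories can improve on the scheme by at most a constant factor.

## 5. Temperature estimation in arbitrary networks

We now compare local thermometry with the global limit. Let $\mathcal R_K$ be the infimum of $F_{\rm loc}/\mathcal H$ over all temperatures, all Hamiltonians of the form (2) and all partitions into at most $K$ parties. Our main result is

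$$
\frac1{4(3+\ln K)}\;\le\;\mathcal R_K\;\le\;\frac4{3+\ln K},\tag{18}
$$

with the lower bound guaranteed by the scheme of Sec. 4 at $\eta=1/3$.

### 5.1. Guaranteed precision

Set $\eta=1/3$ and $w=m(1+m)$. The eigenvalues of $w$ satisfy

$$
w_i=\frac{n_i(1+n_i)}{3(1+2n_i/3)^2}=\frac{3e^{-x_i}}{(3-e^{-x_i})^2},\qquad\tfrac13e^{-x_i}\le w_i\le\tfrac34e^{-x_i}.\tag{19}
$$

The matrix $\eta R\dot nR$ has eigenvalues $x_iw_i$, and the first term of Eq. (14) is $\Phi=\frac43\sum_iw_ic(x_i)$. Let $A=\sum_iw_ix_i^2$. Since

$$
c(x_i)=3w_ix_i^2(1+2n_i/3)^2\le3w_i\left[x_i^2+\tfrac43c(x_i)\right],
$$

we have

$$
\mathcal H\le3(A+\Phi).\tag{20}
$$

Each count will be weighted by an effective energy inferred from the local occupations. Choose an eigenbasis $|\phi_j\rangle$ of $\mathcal Pw$ in which each vector belongs to one party. Write the eigenvalues as $\frac34e^{-t_j}$, where $t_j>0$ by Eq. (19). We take

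$$
C=\varepsilon\sum_jt_j|\phi_j\rangle\langle\phi_j|,\qquad\varepsilon=\frac1{\lambda+1},\qquad\lambda=2+\ln K .
$$

To compare the two bases we use the overlaps $p_{ij}=|\langle i|\phi_j\rangle|^2$, as in the Nussbaum–Szkoła construction [17]. They form a doubly stochastic matrix. Define $M[f]=\sum_{i,j}w_ip_{ij}f(x_i,t_j)$. Because $\mathrm{Tr}[CmCm]\le\mathrm{Tr}[C^2m^2]$, Eq. (14) implies

$$
F_{1/3}\ge\Phi+2\varepsilon M[xt]-\varepsilon^2M[t^2].\tag{21}
$$

The effective energies track the true ones in the following sense:

$$
M[e^{x-t}]\le M[1],\qquad\sum_jp_{ij}e^{t_j-x_i}\le e^{\lambda-1}\quad\text{for every }i.\tag{22}
$$

For the first inequality, Eq. (19) gives $M[e^{x-t}]\le\sum_j\frac34e^{-t_j}=\mathrm{Tr}\,w=M[1]$. For the second, the pinching inequality $w\le K\,\mathcal Pw$ [18] implies $(\mathcal Pw)^{-1}\le Kw^{-1}$. The sum equals $\frac34e^{-x_i}\langle i|(\mathcal Pw)^{-1}|i\rangle$, and so is at most $9K/4<eK$.

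We also need three elementary bounds, where $z_+=\max(z,0)$:

$$
z_+^2\le4e^{z-2},\qquad c(x)\ge x^2e^{-x},\qquad c(x)\ge1-x^2/12 .\tag{23}
$$

The last follows from $\sinh z\le z\,e^{z^2/6}$ for $z\ge0$. It shows that $M[1]\le\frac34\Phi+\frac1{12}A$.

Consider first the signal term of Eq. (21). We have $x^2-xt\le x(x-t)_+\le x^2/8+2(x-t)_+^2$. Using Eqs. (22) and (23), and then $8/e^2<4/3$, we get

$$
M[xt]\ge\tfrac78A-\tfrac8{e^2}M[1]\ge\left(\tfrac78-\tfrac19\right)A-\Phi\ge\tfrac34A-\Phi .\tag{24}
$$

For the noise term, let $q=t-x$ if $t>(\lambda+1)x$, and $q=0$ otherwise. In both cases

$$
t^2\le(\lambda+1)xt+q^2 .
$$

We bound the average of $q^2$ over $j$, with weights $p_{ij}$, at fixed $i$.

- If $x_i\le1$, we use $q\le\lambda-1+(t-x-\lambda+1)_+$. By Eqs. (22) and (23), the last term has mean square at most $4/e^2$. Minkowski's inequality then bounds the average of $q^2$ by $(\lambda-1+2/e)^2\le\lambda^2\le\frac{12}{11}\lambda^2c(x_i)$.
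- If $x_i>1$, any non-zero $q$ exceeds $\lambda x_i>2$. Since $q^2e^{-q}$ decreases for $q\ge2$, we have $q^2\le\lambda^2x_i^2e^{-\lambda x_i}e^{t_j-x_i}$. The average is then at most $\lambda^2x_i^2e^{\lambda-1-\lambda x_i}\le\lambda^2x_i^2e^{-x_i}\le\lambda^2c(x_i)$.

Summing over $i$ with weights $w_i$ gives

$$
M[t^2]\le(\lambda+1)M[xt]+\tfrac9{11}\lambda^2\Phi .\tag{25}
$$

We insert Eq. (25) and then Eq. (24) in Eq. (21). As $\varepsilon\lambda=1-\varepsilon$,

$$
F_{1/3}\ge\varepsilon M[xt]+\left[1-\tfrac9{11}(1-\varepsilon)^2\right]\Phi\ge\tfrac34\varepsilon A+\frac{(1-\varepsilon)(2+9\varepsilon)}{11}\,\Phi .
$$

Because $\varepsilon\le1/3$, the last coefficient is at least $10\varepsilon/11>3\varepsilon/4$. Equation (20) now gives

$$
F_{1/3}\ge\frac{\mathcal H}{4(3+\ln K)},\tag{26}
$$

which is the lower bound in Eq. (18). Neither the number of modes nor the spectrum enters this guarantee.

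### 5.2. The least favourable networks

The fully connected network of Sec. 3.2 shows that the logarithm is necessary. Let $x_-\to0$ at fixed $x_+=x$, and put $s=\Lambda_+x$. Equations (5) and (11) give

$$
\frac{\mathcal B}{\mathcal H}\longrightarrow\frac{1+4s^2/(1+4\Lambda_+)}{1+sx}.\tag{27}
$$

For two oscillators and $x=3$ the limit is $(1+9/\sinh^23)/[1+c(3)]<0.73$. Thus, already in the model of Ref. [3], there are parameters for which every local measurement loses more than a quarter of the QFI. Since $4/(3+\ln11)>0.74$, this proves the upper bound in Eq. (18) for $K\le11$.

For $K\ge12$ we use $K'$ oscillators, where $K'$ is the largest even integer not exceeding $K$. By continuity we can choose $x$ such that $s=1/2$. The inequality $(1-e^{-x})^2\le\min(1,x)$ gives

$$
\dot n_+=\frac{xe^{-x}}{(1-e^{-x})^2}\ge e^{-x}\max(x,1).\tag{28}
$$

Since $s=(K'-1)\dot n_+$, it follows that $e^x\ge2(K'-1)\max(x,1)$. This implies first that $x\ge\ln22>e$, and then that $e^x\ge eK$. The limit in Eq. (27) is therefore smaller than $2/(1+x/2)\le4/(3+\ln K)$, which completes the proof of Eq. (18). By Sec. 3.1, the same limitation applies to local measurements on many copies.

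The spectrum explains the difficulty. For large $K$, most of the heat capacity lies in the upper band, which holds only about $1/(2x)$ quanta in total. The soft mode meanwhile populates every site heavily. Separating the two requires the non-local matrix $P$, and so incurs the extra noise in Eq. (8).

### 5.3. Population measurements without feed-forward

Local energy measurements alone cannot achieve the logarithmic scaling. Let $F_{\rm pop}$ be the FI of the full joint distribution of the $K$ site populations in the fully connected network. We may write $\alpha_j=\xi/\sqrt K+\sigma_j$, where $\xi$ and the $\sigma_j$ are independent complex Gaussians of variances $n_--n_+$ and $n_+$, respectively. Revealing $\xi$ can only increase the FI, and it makes the sites independent. Hence

$$
F_{\rm pop}\le\left(\frac{\dot n_--\dot n_+}{n_--n_+}\right)^2+K\dot n_+^2\;\mathbb E\,f\!\left(|\xi|^2/K,\,n_+\right).\tag{29}
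$$

Here $f(\nu,\delta)$ is the FI about $\delta$ in the number distribution $\pi_\delta$ of a coherent state of intensity $\nu$ with added thermal noise $\delta$.

The QFI of a thermal mode gives $f\le1/\delta$. For a second bound, note that added noise is a phase-covariant semigroup, and so acts on number distributions by stochastic maps. One such map sends both $\pi_0$ to $\pi_\delta$ and $\partial_\delta\pi_\delta|_{\delta=0}$ to $\partial_\delta\pi_\delta$. Data processing then gives $f(\nu,\delta)\le f(\nu,0)$.

The distribution $\pi_0$ is Poissonian, and $\partial_\delta\pi_\delta|_{\delta=0}=(\partial_\nu+\nu\partial_\nu^2)\pi_0$. The functions $\partial_\nu\pi_0/\pi_0$ and $\partial_\nu^2\pi_0/\pi_0$ are orthogonal under $\pi_0$, with mean squares $1/\nu$ and $2/\nu^2$. Therefore $f(\nu,0)=2+1/\nu$.

As $x_-\to0$, the first term of Eq. (29) tends to one and $|\xi|^2$ diverges in probability. The two bounds on $f$ then give $\limsup F_{\rm pop}\le1+2K\dot n_+^2$, while $\mathcal H\to1+(K-1)x\dot n_+$. We choose $\dot n_+=(2K)^{-1/2}$, for which Eq. (28) gives $x\ge\frac12\ln2K$. Using $K-1\ge K/2$, we conclude that

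$$
\limsup_{x_-\to0}\frac{F_{\rm pop}}{\mathcal H}\le\frac{8\sqrt2}{\sqrt K\,\ln2K}.\tag{30}
$$

However its data are processed, a population measurement can thus lose a factor of order $\sqrt K\ln K$. The scheme of Sec. 4 reduces the worst-case loss to the optimal order $\ln K$.

## 6. Estimation of the coupling constant and of mutual coherence

The authors of Ref. [3] expected that local measurements cannot estimate $J$ optimally, and checked this for the population of one oscillator. Our bound establishes it for all local measurements. For two resonant oscillators and $\mu=J$ we have $z_\mp^\star=\pm\beta$, so Eqs. (11) and (12) give

$$
\frac{\beta^2}{\chi}\le\mathcal H_J-F_{\rm loc}\le\frac{\beta^2}{\chi-1},\qquad\mathcal H_J=\frac{\beta^2(\chi-1)}{(\cosh\beta-\cosh\beta J)^2}.\tag{31}
$$

The loss is always positive, but its size depends strongly on the regime. At $J=0$ we find $F_{\rm loc}\le\mathcal H_J/\cosh\beta$, an exponentially small fraction at low temperature. For fixed $0<J<1$, by contrast, $F_{\rm loc}/\mathcal H_J\to1$ as $\beta\to\infty$.

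The same bound applies to thermal light shared between two telescopes, for which $n_{11}=n_{22}=\bar N/2$ and $n_{12}=\bar Ng/2$ with $|g|<1$. Tsang showed that measuring the copies locally one at a time gives a FI of at most $\bar N^2+O(\bar N^3)$ per copy about $g$, and that homodyne detection attains this for one quadrature of $g$. He asked whether coherent local processing of many copies could do significantly better [11].

If $\mu$ is any quadrature of $g$, then $\mathcal P\dot n=0$ and $\mathrm{Tr}[Z\dot n]=\mathrm{Tr}[(Z-\mathcal PZ)\dot n]$. Dropping the middle term of Eq. (9) gives

$$
\mathcal B\le\|\dot n\|^2/b_2=\bar N^2 .\tag{32}
$$

This holds per copy, for any number of copies and at any brightness. Such processing therefore offers no gain at leading order in $\bar N$.

## 7. Conclusions

We have determined, up to a universal constant, the best precision that local measurements can reach on any number-conserving harmonic network in equilibrium. Any coupling between the parties makes the global thermometric limit unattainable. In the worst case the precision is reduced by a factor of order $\ln K$, regardless of the temperature and of the number of modes. Population measurements can fall polynomially short of this optimum, whereas partial heterodyne detection followed by a displacement and counting always achieves it to within a constant.

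We do not expect the constants in Eqs. (15) and (18) to be optimal. Our proofs also rely on the representation (3), so self-interacting networks that exchange particles with the bath, and couplings with counter-rotating terms, remain open.
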